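\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ct}{^\dagger}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Powering Matrices in Unitary Quantum Logspace by Guessing and Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Girish, Raz and Zhan that a quantum logspace algorithm with no intermediate measurements can approximate the entries of $A^T$, up to additive error $\varepsilon\cdot\max(1,\|A\|^T)$ and with exponentially small failure probability. Our algorithm runs through polynomially many guesses for the answer, and stops at the first one for which a certain linear system appears to be solvable. It consists of Hadamard gates and table lookups. The proof uses no Hamiltonian simulation, phase estimation, polynomial approximation or norm estimation, and it invokes no error reduction theorem.

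The same argument handles iterated products whose partial products are polynomially bounded. As a consequence, we recover the unitary simulation of quantum logspace algorithms with intermediate measurements, including the equality $\mathsf{BQL}=\mathsf{BQ_UL}$ of Fefferman and Remscrim.
\end{abstract}

\section{Introduction}

A quantum computer with few qubits has to reuse them, and the obvious way to reuse a qubit is to measure it and reset it. Quantum logspace, whose study goes back to Watrous~\cite{Wat99}, therefore comes in several versions. The class $\mathsf{BQL}$ permits intermediate measurements and classical memory, $\mathsf{BQ_QL}$ permits the measurements but has only quantum memory, and $\mathsf{BQ_UL}$ permits only one measurement, at the end.

Girish, Raz and Zhan~\cite{GRZ21} showed that matrix powering is possible even in the weakest version. For an $m\times m$ matrix $A$ and unit vectors $v,w$, their unitary circuit uses space $O(\log(mT/\varepsilon))$ and outputs the number $w\ct A^Tv$ up to additive error $\varepsilon\cdot\max(1,\|A\|^T)$, except with exponentially small probability.

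Our main contribution is a short proof of this theorem, stated below as Theorem~\ref{thm:power}. The proof occupies Sections~\ref{sect:check} and~\ref{sect:power}, and relies on nothing beyond the spectral theorem and the implementation of lookup tables by Toffoli gates. We make no attempt to keep the polynomial running time small.

\subsubsection*{Products with Bounded Growth}

The proof never needs the individual factors to be contractions, or to be equal. It applies to any product $A_T\cdots A_1$ whose partial products of length $t$ have norm at most $\kappa\beta^t$, where $\kappa$ is polynomial and $\beta$ need not be known (Theorem~\ref{thm:product}). The case $\kappa=1$ gives the theorem above, and the case $\beta=1$ gives the well-conditioned products of Fefferman and Remscrim~\cite{FR21}.

\subsubsection*{Removing Intermediate Measurements}

A sequence of quantum channels is a product of the second kind. Hence $\mathsf{BQL}=\mathsf{BQ_QL}=\mathsf{BQ_UL}$ (Theorem~\ref{thm:classes}), where the second equality is due to~\cite{GRZ21} and the full statement to~\cite{FR21}. We also derive the other main result of~\cite{GRZ21}, which reproduces the whole output distribution of a given algorithm in the amplitudes of a pure state (Theorem~\ref{thm:state}). There the channels were assumed to be unital, and here they are arbitrary.

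\subsection{Techniques}

It is easy to place $A/\poly(m)$ in a corner of a unitary matrix. This is useless for powering, because the polynomial loss is paid $T$ times, and the heavy tools in~\cite{GRZ21} are first brought in to avoid that loss. However, scaling a matrix does not change its \emph{kernel}. So we do not apply $A$ repeatedly. We guess the answer in the form $\alpha^Tz$ and ask whether the equations
\[x_0=v,\qquad x_t=\alpha^{-1}Ax_{t-1}\quad(1\le t\le T),\qquad w\ct x_T=z\]
have an approximate solution. Three observations turn this into an algorithm.
\begin{itemize}
\item \emph{A guess is easy to check.} Write the equations as a homogeneous system $Xx=0$, scaled so that the solution for a correct guess is close to a fixed basis vector $e$. Then $(\id-X\ct X)^N$ almost preserves $e$ if the guess is correct, and shrinks it if the guess is far off.
\item \emph{A rejected guess leaves no garbage.} We arrange that rejecting a guess means finding the workspace in the all-zero state. The next check can then reuse it. Once a guess is accepted, the workspace no longer matters.
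\item \emph{The norm of $A$ is not needed.} A scale $\alpha$ that is too small may cause correct guesses to be rejected, but it does not help wrong ones to be accepted. So we try the scales in increasing order.
\end{itemize}
The check and its error reduction are built from two exact operations on circuits, which correspond to $X\mapsto\id-X\ct X$ and to matrix multiplication.

\subsection{Related Work}

The proof in~\cite{GRZ21} implements a contraction by Hamiltonian simulation and phase estimation, following Ta-Shma~\cite{TS13}. To output a number, it combines amplitude amplification, the procedure of Marriott and Watrous~\cite{MW05}, the error reduction theorem of Fefferman et al.~\cite{FKLMN16}, and a bit-by-bit analysis. General matrices then require Ta-Shma's norm estimation algorithm. The proof in~\cite{FR21} reduces powering to matrix inversion, and invokes the unitary inversion algorithm of Fefferman and Lin~\cite{FL18}. Le Gall, Liu and Wang~\cite{LLW23} develop a space-efficient singular value transformation, which offers other implementations of such subroutines by polynomial approximation. Girish and Raz~\cite{GR22} remove measurements using pseudorandom generators, in space $O(S\log T)$. Tupker~\cite{Tup26} removes them under one-sided error, using $\mathsf{BQL}=\mathsf{BQ_UL}$ as a tool, and separately checks computation histories supplied by a prover.

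Our ingredients are known. Expressing a power by a bidiagonal linear system is classical~\cite{Coo85}. Verifying a claimed value by a singularity test goes back to Santha and Tan~\cite{ST98}, and its well-conditioned form in~\cite{FR21} is the closest precedent for our check. Dalzell~\cite{Dal24} solves linear systems by adding one unknown and projecting onto a kernel. The iteration $\id-X\ct X$ is Landweber's~\cite{Lan51}, and we analyze it without a spectral gap, in the spirit of the effective spectral gap lemma~\cite{LMRSS11} and of span programs~\cite{Jef19}. Lemmas~\ref{lem:entries} and~\ref{lem:comp} are standard block-encoding constructions (see~\cite{GSLW19}). Lemma~\ref{lem:seq} is a variant of the counters in~\cite{FKLMN16,LW18,GRZ21}, and following an AND of repetitions by an OR is taken from~\cite{FKLMN16}. What we add is their combination into a single ordered search over the value and the scale, which produces the numerical answer directly.

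\subsection{Paper Organization}

Section~\ref{sect:pre} fixes the model. Section~\ref{sect:check} contains the quantum part of the proof, a circuit that finds a nearly solvable system in a list. Section~\ref{sect:power} writes down the list and proves the powering theorem. Section~\ref{sect:meas} gives the applications to intermediate measurements.

\section{Preliminaries}\label{sect:pre}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The conjugate transpose is $X\ct$, so $A^T$ always means a power. The spectral norm of an $n\times n$ matrix is at most $n$ times the largest absolute value of an entry.

\subsection{Unitary Circuits}

As in~\cite{GRZ21}, we take Hadamard and Toffoli as the gate set. These give NOT and CNOT exactly.\footnote{Conjugating a Toffoli gate by a Hadamard gives the doubly controlled $Z$. Let $c$ be a scratch qubit in state $\ket0$. Compute $a\wedge b$ into $c$, apply the doubly controlled $Z$ to $a,b,c$, and uncompute. This is the controlled $Z$ on $a,b$, which gives CNOT. Copying $a$ into $c$, applying the controlled $Z$ and uncomputing gives $Z$, and $HZH$ is NOT.} A unitary circuit with time $T$ and space $S$ has $T$ gates on $S$ qubits, starts in the all-zero state $\ket0$, and is measured in the computational basis at the end. Its gates are listed by a deterministic machine, the \emph{generator}, which reads the input and uses space $O(S)$. Input numbers are given in binary, with polynomially many digits before the point. We only need them up to inverse polynomial error, so they may also be supplied by a logspace subroutine. Numerical outputs, which can be exponentially large, are given in floating point.

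\begin{lemma}[Table lookup, cf.~\cite{Ben73}]\label{lem:table}
Let $\pi$ be a permutation of $\{0,1\}^q$ and let $f:\{0,1\}^q\to\{0,1\}$, both computable by the generator. The signed permutation $\ket x\mapsto(-1)^{f(x)}\ket{\pi(x)}$ can be implemented exactly by $2^{O(q)}$ gates, with $O(q)$ scratch qubits that start and end in $\ket0$.
\end{lemma}
\begin{proof}
For any function $g$ on $\{0,1\}^q$, the map $\ket{x,y}\mapsto\ket{x,y\oplus g(x)}$ is a product of NOT gates, each controlled on $x$ being a particular string. Each of them takes $O(q)$ Toffoli and NOT gates. For the sign, add $f(x)$ to a scratch qubit temporarily placed in $(\ket0-\ket1)/\sqrt2$. For the permutation, perform $\ket{x,0}\mapsto\ket{x,\pi(x)}\mapsto\ket{0,\pi(x)}$ and swap the registers. The generator finds $\pi^{-1}$ by exhaustive search.
\end{proof}

From now on, circuits are described as sequences of Hadamard gates and signed permutations. All lookups share the same scratch qubits, which we do not mention again. Every circuit below consists of a constant number of nested loops of polynomial length, so the generator can list it, forwards or backwards, in logarithmic space.

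\begin{remark}
Everything below holds unchanged for any gate set that implements Hadamard and Toffoli exactly, such as Clifford+$T$. For other universal gate sets, the space-efficient Solovay--Kitaev theorem~\cite{MW12} adds an arbitrarily small inverse polynomial to the failure probability.
\end{remark}

\subsection{Quantum Channels}

A channel on $S=\log m$ qubits is a map $\Phi(\rho)=\sum_iE_i\rho E_i\ct$ with $\sum_iE_i\ct E_i=\id$. Let $\vect(\rho)$ list the entries of $\rho$ column by column. The \emph{natural representation} $K(\Phi)=\sum_i\overline{E_i}\otimes E_i$ satisfies $\vect(\Phi(\rho))=K(\Phi)\vect(\rho)$. A \emph{general algorithm} with time $T$ and space $S$ is a sequence of channels $\Phi_1,\ldots,\Phi_T$, given by their natural representations. Its final state is $\rho_T=\Phi_T\circ\cdots\circ\Phi_1(\ket0\bra0)$. This covers measurements, resets and classical memory, which is stored in basis states.

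The class $\mathsf{BQL}$ consists of the problems decided with error $1/3$ by general algorithms with polynomial time and logarithmic space, whose natural representations are computable in logspace. Allowing only gates and single-qubit measurements gives $\mathsf{BQ_QL}$, and allowing only gates gives $\mathsf{BQ_UL}$.

\section{Checking Linear Systems in Quantum Logspace}\label{sect:check}

\subsection{Operations on Encoded Matrices}

\begin{definition}
A circuit $U$ on an ancilla register and a data register \emph{encodes} the matrix $X=(\bra0\otimes\id)\,U\,(\ket0\otimes\id)$.
\end{definition}

An encoded matrix has norm at most $1$. If we count the data qubits as ancillas too, the same circuit encodes the \emph{number} $\bra0X\ket0$.

\begin{lemma}\label{lem:entries}
Let $n\ge64$ be a power of two, and let $M\in\rr^{n\times n}$ have entries in $[-n,n]$. A circuit with time $\poly(n)$ and space $O(\log n)$ encodes a real matrix $X$ with $\|X-M/n^2\|\le n^{-7}$.
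\end{lemma}
\begin{proof}
Let $L=n^8$. The generator rounds each entry to an integer $c_{ij}\in\{0,\ldots,L\}$ such that $2c_{ij}/L-1$ is within $n^{-7}$ of $M_{ij}/n$. The ancillas hold a pair $(i,u)$ with $0\le i<n$ and $0\le u<L$. Apply Hadamard gates to all ancillas, then the map
\[\ket{i,u}\ket j\mapsto\pm\ket{j,u}\ket i,\qquad\text{with sign $+$ if and only if }u<c_{ij},\]
and then Hadamard gates to all ancillas again. The encoded matrix has entries $X_{ij}=(2c_{ij}-L)/(nL)$, each within $n^{-8}$ of $M_{ij}/n^2$.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose $U$ encodes $X$. Let $F$ flip one new ancilla qubit if all the old ancillas are zero. Then $U^{-1}FU$ encodes $\id-X\ct X$.
\end{lemma}
\begin{proof}
Let $\Pi$ project onto the old ancillas being zero. The block of $F$ in which the new qubit starts and ends at zero is $\id-\Pi$, and $(\bra0\otimes\id)\,U\ct(\id-\Pi)U\,(\ket0\otimes\id)=\id-X\ct X$.
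\end{proof}

\begin{lemma}\label{lem:seq}
Suppose $U_1,\ldots,U_K$ act on the same registers and encode $X_1,\ldots,X_K$. Add a register $C$ of $\lceil\log(K+1)\rceil$ qubits. For $k=1,\ldots,K$, apply $U_k$, and then exchange the values $0$ and $k$ of $C$ if the ancillas are not all zero.
\begin{enumerate}
\item[(a)] With $C$ counted among the ancillas, this circuit encodes $X_K\cdots X_1$.
\item[(b)] If the $X_k$ are real numbers $b_k$, then at the end $C$ holds $k\ge1$ with probability $b_1^2\cdots b_{k-1}^2(1-b_k^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with data $\psi$ and all other qubits zero. We claim that after step $k$ the value of $C$ is at most $k$, and the component with $C=0$ is $\ket0\otimes X_k\cdots X_1\psi$. By induction, there is no component with $C=k$ before step $k$. So the exchange moves out of $C=0$ exactly the part with nonzero ancillas, and moves nothing in. This proves the claim and (a). In case (b), the part that is moved has squared norm $b_1^2\cdots b_{k-1}^2(1-b_k^2)$, and later steps preserve the subspace $C=k$.
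\end{proof}

\subsection{Finding a Nearly Solvable System}

Let $e=\ket0$ be the first standard basis vector of $\rr^n$. Call a matrix $M\in\rr^{n\times n}$
\begin{itemize}
\item \emph{good} if some $x\in\rr^n$ satisfies $\|x-e\|\le1/n$ and $\|Mx\|\le n^{-5}$;
\item \emph{passable} if some $x\in\rr^n$ satisfies $e\ct x\ge1/2$ and $\|Mx\|\le n^{-3}$.
\end{itemize}

\begin{lemma}\label{lem:search}
Let $n\ge64$ be a power of two. Given $K\le n^5$ matrices $M_1,\ldots,M_K\in\rr^{n\times n}$ with entries in $[-n,n]$, there is a unitary circuit with time $\poly(n)$ and space $O(\log n)$ with the following property. If $M_{k^*}$ is good, then with probability at least $1-2^{-n}$ the circuit outputs an index $k\in\{1,\ldots,k^*\}$ such that $M_k$ is passable.
\end{lemma}
\begin{proof}
Fix one matrix $M$ from the list, let $X$ be given by Lemma~\ref{lem:entries}, and let $N=n^{10}$. Lemmas~\ref{lem:comp} and~\ref{lem:seq}(a) give circuits that encode, one after another,
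\[P=\id-X\ct X,\qquad P^N,\qquad a=e\ct P^Ne,\qquad a^n,\qquad 1-a^{2n},\qquad b=(1-a^{2n})^n.\]
Each step makes $\poly(n)$ calls to the previous circuit or its inverse, and adds $O(\log n)$ qubits. The eigenvalues $\lambda$ of $X\ct X$ lie in $[0,1]$, so $0\le a\le1$.

\medskip\noindent\emph{If $M$ is good, then $b^2\le4^{-n}$.}
Take $x$ as in the definition. Since $\|x\|\le2$, we have $\|Xx\|\le3n^{-7}\le n^{-6}$. Let $Q=(\id-P^N)^{1/2}$. Then $\|Q\|\le1$, and $1-(1-\lambda)^N\le N\lambda$ gives $\|Qx\|\le\sqrt N\|Xx\|$. Therefore
\[\sqrt{1-a}=\|Qe\|\le\|e-x\|+\sqrt N\|Xx\|\le2/n.\]
So $a^{2n}\ge1-8/n\ge1/2$, and $b\le2^{-n}$.

\medskip\noindent\emph{If $M$ is not passable, then $1-b^2\le2n\cdot4^{-n}$.}
Consider $x=P^Ne$. It satisfies $e\ct x=a$, $\|x\|\le1$ and
\[\|Xx\|^2\le\max_{0\le\lambda\le1}\lambda(1-\lambda)^{2N}\le\frac1{2N}.\]
Thus $\|Mx\|\le n^2(n^{-5}/\sqrt2+n^{-7})\le n^{-3}$. As $M$ is not passable, we must have $a<1/2$, and so $1-b^2\le2n\cdot a^{2n}\le2n\cdot4^{-n}$.

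\medskip
Now apply Lemma~\ref{lem:seq}(b) to the numbers $b_1,\ldots,b_K$ obtained from $M_1,\ldots,M_K$, and output $C$. The output falls outside $\{1,\ldots,k^*\}$ with probability $b_1^2\cdots b_{k^*}^2\le4^{-n}$. It is the index of a matrix that is not passable with probability at most $K\cdot2n\cdot4^{-n}$. The total is at most $(1+2n^6)4^{-n}\le2^{-n}$.
\end{proof}

\section{Powering of Arbitrary Matrices}\label{sect:power}

\begin{theorem}\label{thm:product}
Given $A_1,\ldots,A_T\in\cc^{m\times m}$, vectors $v,w\in\cc^m$ of norm at most $1$, positive integers $\kappa,d$ and $0<\varepsilon\le1$, let $\beta\ge1$ be the least number such that
\[\|A_t\cdots A_{u+1}\|\le\kappa\beta^{t-u}\qquad\text{for all }0\le u<t\le T.\]
There is a unitary circuit with time $\poly(mT\kappa d/\varepsilon)$ and space $O(\log(mT\kappa d/\varepsilon))$ that outputs $\theta=w\ct A_T\cdots A_1v$ up to additive error $\varepsilon\beta^T$, with probability at least $1-2^{-d}$. The generator is not given $\beta$.
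\end{theorem}
\begin{proof}
We may assume that the input is real. Indeed, identifying $\cc^m$ with $\rr^{2m}$ preserves products and norms, and turns $\theta$ into $\mathrm{Re}\,\theta$. Replacing $w$ by $\mathrm{i}w$ gives $\mathrm{Im}\,\theta$. We run the two circuits on separate qubits, each with parameters $\varepsilon/2$ and $d+1$.

Let $n$ be the least power of two with $n\ge64\,mT\kappa d/\varepsilon$. Let $\mu$ be the maximum of $1$ and the absolute values of all entries of the $A_t$. The generator picks a power of two $h$ with $\mu\le h\le4\mu$. Since $\mu\le\kappa\beta$ and $\|A_t\|\le m\mu$, we have
\begin{equation}\label{eq:h}
h/n\le\beta/T\qquad\text{and}\qquad\beta\le mh.
\end{equation}

\medskip\noindent\emph{The guesses.}
A guess is a pair $(\alpha,z)$, where $\alpha\in\{h/n,2h/n,\ldots,mh\}$ and $z$ is a multiple of $n^{-3}$ in $[-\kappa,\kappa]$. There are at most $mn\cdot3\kappa n^3\le n^5$ guesses. For each guess, let $M_{\alpha,z}$ be the matrix that maps $x=(s,x_0,\ldots,x_T)\in\rr\times(\rr^m)^{T+1}$ to $(r_0,\ldots,r_{T+1})$, where
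\begin{equation}\label{eq:system}
r_0=x_0-\frac{s}{n^2}\,v,\qquad r_t=x_t-\frac1\alpha A_tx_{t-1}\quad(1\le t\le T),\qquad r_{T+1}=w\ct x_T-\frac{s}{n^2}\,z.
\end{equation}
We pad it with zeros to size $n\times n$. Its entries lie in $[-n,n]$, because $h/\alpha\le n$. The algorithm lists the guesses in nondecreasing order of $\alpha$, applies Lemma~\ref{lem:search}, and outputs $\alpha^Tz$ for the guess it finds.

\medskip\noindent\emph{Some early guess is good.}
By~\eqref{eq:h}, one of the scales $\alpha$ satisfies $\beta\le\alpha\le(1+1/T)\beta$. Then $|\theta/\alpha^T|\le\kappa$, so some $z$ is within $n^{-3}$ of $\theta/\alpha^T$. Take $s=1$ and $x_t=n^{-2}\alpha^{-t}A_t\cdots A_1v$ for $0\le t\le T$. Then $r_0=\cdots=r_T=0$ and $|r_{T+1}|\le n^{-5}$. Also $\|x_t\|\le\kappa/n^2$, so $\|x-e\|\le(T+1)\kappa/n^2\le1/n$. Hence $M_{\alpha,z}$ is good.

\medskip\noindent\emph{Every early passable guess is accurate.}
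It follows that with probability at least $1-2^{-n}\ge1-2^{-d}$, the algorithm finds a guess with $\alpha\le(1+1/T)\beta$ for which $M_{\alpha,z}$ is passable. For this guess there is an $x$ with $s\ge1/2$ and $\|r_t\|\le n^{-3}$ for every $t$. Unrolling~\eqref{eq:system} gives
\[\alpha^Tx_T=\frac s{n^2}A_T\cdots A_1v+\sum_{t=0}^T\alpha^tA_T\cdots A_{t+1}r_t.\]
Multiply by $w\ct$ and use the definition of $r_{T+1}$ to get
\[\frac s{n^2}\left(\alpha^Tz-\theta\right)=\sum_{t=0}^T\alpha^t\,w\ct A_T\cdots A_{t+1}r_t-\alpha^Tr_{T+1}.\]
Since $\alpha^t\le3\beta^t$ for $t\le T$, each of the $T+2$ terms on the right has absolute value at most $3\kappa\beta^Tn^{-3}$. Therefore
\[|\alpha^Tz-\theta|\le6(T+2)\kappa\beta^T/n\le\varepsilon\beta^T/2.\]

Finally, one table lookup converts the index of the guess to floating point. The generator computes $\alpha^Tz$ with relative error $1/n$ by $T$ multiplications, keeping $O(\log n)$ leading bits. This adds an error of at most $3\kappa\beta^T/n\le\varepsilon\beta^T/2$.
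\end{proof}

The powering theorem of Girish, Raz and Zhan is a special case.

\begin{theorem}\label{thm:power}
Given any $A\in\cc^{m\times m}$, a positive integer $T$, unit vectors $v,w\in\cc^m$ and $0<\varepsilon\le1$, some unitary circuit with time $\poly(mT/\varepsilon)$ and space $O(\log(mT/\varepsilon))$ outputs $w\ct A^Tv$ up to additive error $\varepsilon\cdot\max(1,\|A\|^T)$. Its failure probability is at most $2^{-d}$, for any prescribed $d=\poly(mT/\varepsilon)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:product} with $A_1=\cdots=A_T=A$ and $\kappa=1$. Then $\beta=\max(1,\|A\|)$.
\end{proof}

\section{Equivalence of General and Unitary Quantum Logspace}\label{sect:meas}

\subsection{Estimating an Output Probability}

\begin{lemma}\label{lem:prob}
Given a general algorithm with time $T$ and space $\log m$, a diagonal projection $\Pi$, a positive integer $d$ and $0<\varepsilon\le1$, there is a unitary circuit with time $\poly(mTd/\varepsilon)$ and space $O(\log(mTd/\varepsilon))$ that outputs $\Tr[\Pi\rho_T]$ up to additive error $\varepsilon$, with probability at least $1-2^{-d}$.
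\end{lemma}
\begin{proof}
For any channel $\Phi$, an entry of $K(\Phi)$ has the form $\sum_i\overline{(E_i)_{jk}}(E_i)_{j'k'}$. By Cauchy--Schwarz and $\sum_iE_i\ct E_i=\id$, its absolute value is at most $1$. Hence $\|K(\Phi)\|\le m^2$. Every partial product of the matrices $A_t=K(\Phi_t)$ represents a channel, so $\kappa=m^2$ gives $\beta=1$ in Theorem~\ref{thm:product}. Apply that theorem with $v=\vect(\ket0\bra0)$, $w=\vect(\Pi)/m$ and error $\varepsilon/m$, and note that $\Tr[\Pi\rho_T]=m\theta$.
\end{proof}

\begin{theorem}\label{thm:classes}
$\mathsf{BQL}=\mathsf{BQ_QL}=\mathsf{BQ_UL}$, and the same holds for the promise classes.
\end{theorem}
\begin{proof}
By definition $\mathsf{BQ_UL}\subseteq\mathsf{BQ_QL}\subseteq\mathsf{BQL}$. Given a $\mathsf{BQL}$ algorithm, estimate its acceptance probability by Lemma~\ref{lem:prob} with $\varepsilon=1/10$ and $d=2$, and accept if the real part of the estimate exceeds $1/2$.
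\end{proof}

\subsection{Reproducing the Output Distribution}

For the last result we also use amplitude amplification~\cite{BHMT02}, in the following form. Let $V$ be a unitary and $\Pi$ a projection, and let $g=\Pi V\ket0$ have norm $\sin\gamma>0$. If $G=V(2\ket0\bra0-\id)V^{-1}(\id-2\Pi)$, then $\Pi G^tV\ket0=\sin((2t+1)\gamma)\,g/\|g\|$.

\begin{theorem}\label{thm:state}
Given a general algorithm with time $T$ and space $\log m$, a measurement by $r\le m$ diagonal projections $\Pi_0,\ldots,\Pi_{r-1}$, and $0<\varepsilon\le1$, let $p_j=\Tr[\Pi_j\rho_T]$ and $\phi=\sum_j\sqrt{p_j}\ket j$. There is a unitary circuit $W$ with time $\poly(mT/\varepsilon)$ and space $O(\log(mT/\varepsilon))$ such that $\|W\ket0-\ket0\otimes\phi\|\le\varepsilon/2$. In particular, $|\bra{0,j}W\ket0|^2$ is within $\varepsilon$ of $p_j$ for every $j$.
\end{theorem}
\begin{proof}
Let $R\ge r$ be a power of two, and put $\Pi_j=0$ for $r\le j<R$. Use Lemma~\ref{lem:prob} to estimate $p_j$ with error $R^{-2}$ and failure probability at most $1/R$. Then round the estimate into $[0,1]$ and take its square root by table lookup. This gives a circuit $Q_j$ that outputs an integer $c\in\{0,\ldots,R\}$ with
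\[q_j:=\mathbf{E}[2c/R-1]=\sqrt{p_j}+O(1/R).\]
All the $Q_j$ use the same workspace.

Define a circuit $V$ with two more registers of $\log R$ qubits each, an index and a threshold $u$. First apply Hadamard gates to both. Then, for each $j$, run $Q_j$, flip the sign if the index equals $j$ and $u\ge c$, and run $Q_j^{-1}$. Finally apply Hadamard gates to $u$. When the index is $j$, every round but the $j$-th acts as the identity. So, if $\Pi$ projects onto $u$ and the workspace being zero,
\[g=\Pi V\ket0=R^{-1/2}\,\ket0\otimes\sum_{j<R}q_j\ket j.\]
Thus $\sqrt R\,g$ is within $O(R^{-1/2})$ of the unit vector $\ket0\otimes\phi$. The same is then true of $g/\|g\|$, and $\gamma=\arcsin\|g\|=R^{-1/2}+O(1/R)$.

Choose an integer $t\ge0$ with $|2t+1-\pi\sqrt R/2|\le2$, and let $W=G^tV$. The two reflections in $G$ are table lookups. Since $(2t+1)\gamma=\pi/2+O(R^{-1/2})$, the state $W\ket0$ is within $O(R^{-1/2})$ of $g/\|g\|$, and hence of $\ket0\otimes\phi$. A suitable $R=O(r+\varepsilon^{-2})$ completes the proof.
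\end{proof}

\end{document}
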